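\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\theoremstyle{remark}
\newtheorem{nota}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}

\begin{document}

\title[Uniqueness and simplicity of $L^p$ graph algebras]{A short proof of uniqueness and simplicity for $L^p$ operator algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a countable oriented graph in which every cycle has an exit, and let $1\le p<\infty$. We show that the norm of an element $a$ of the Leavitt path algebra $L_Q$ in the $L^p$-operator algebra $\cO^p(Q)$ is the supremum of the numbers $|\lambda|$ such that $xay$ is $\lambda$ times a vertex for some contractions $x,y\in L_Q$. The proof uses one lemma on paths, H\"older's inequality and a Ces\`aro mean. The uniqueness and simplicity theorems of Corti\~nas and Rodr\'iguez follow quickly, for every $p$, as does the simplicity of $\cO^p(Q)$ as a Banach algebra when $L_Q$ is simple.
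\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a countable oriented graph, $L_Q$ its complex Leavitt path algebra, and $1\le p<\infty$. For $a\in L_Q$, let $\|a\|$ be the supremum of $\|\rho(a)\|$ over the representations $\rho:L_Q\to\cL(L^p(X))$ that are spatial in the sense of Phillips \cite{Ph1}. The associated completion $\cO^p(Q)$ was introduced by Corti\~nas and Rodr\'iguez \cite{CR}. We give a short, self-contained proof of their simplicity and uniqueness theorems, in the following stronger forms.

\begin{thm}[Simplicity theorem]\label{thm:simple}
For a countable graph $Q$ and $1\le p<\infty$, these conditions are equivalent.
\begin{itemize}
\item[i)] The algebra $L_Q$ is simple.
\item[ii)] All nonzero spatial $L^p$-representations of $L_Q$ are injective.
\item[iii)] All nonzero, nondegenerate, contractive $L^p$-representations of $\cO^p(Q)$ are injective.
\item[iv)] All nonzero contractive homomorphisms from $\cO^p(Q)$ to $L^p$-operator algebras are injective.
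\item[v)] The only closed two-sided ideals of $\cO^p(Q)$ are $0$ and $\cO^p(Q)$.
\item[vi)] All nonzero contractive homomorphisms from $\cO^p(Q)$ to Banach algebras are isometric.
\end{itemize}
\end{thm}

\begin{thm}[Uniqueness theorem]\label{thm:unique}
Let $Q$ be a countable graph, $1\le p<\infty$, and $\rho:L_Q\to\cL(L^p(X))$ a spatial representation. Suppose either that $L_Q$ is simple and $\rho\ne0$, or, more generally, that every cycle of $Q$ has an exit and $\rho(v)\ne 0$ for all vertices $v$. Then $\rho$ extends to an isometric isomorphism $\cO^p(Q)\to\overline{\rho(L_Q)}$.
\end{thm}

The equivalence of i)--iv) is \cite[Theorem 1.1]{CR}, where $p\ne2$, and where iv) requires $p>1$ or finitely many vertices. The simple case of Theorem \ref{thm:unique} is \cite[Theorem 1.2]{CR}. We derive both theorems from one formula.

\begin{thm}[Norm formula]\label{thm:norm}
Let $Q$ be a countable graph in which every cycle has an exit, and let $1\le p<\infty$. For every $a\in L_Q$,
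\begin{equation}\label{eq:norm}
\|a\|=\sup\{|\lambda| : xay=\lambda w \text{ for some } w\in Q^0 \text{ and } x,y\in L_Q \text{ with } \|x\|,\|y\|\le1\}.
\end{equation}
This number is positive if $a\ne0$.
\end{thm}

An identity $xay=\lambda w$ is preserved by every homomorphism, and a nonzero idempotent has norm at least $1$. So \eqref{eq:norm} shows that a contractive homomorphism which kills no vertex is isometric, whatever its target may be. For this reason we never have to decide whether a given representation is spatial.

Several approaches to these results are known. For the $L^p$-Cuntz algebras, uniqueness and simplicity are due to Phillips \cite[Theorem 8.7]{Ph1}, \cite[Theorem 5.14]{Ph2}. The proof in \cite{CR} removes sources and singular vertices, and then adapts Phillips' comparison of free and approximately free representations. To reach iii) and iv), it uses the Banach--Lamperti theorem and results on contractive projections in $L^p$. Corti\~nas, Montero and Rodr\'iguez \cite{CMR} added condition v) for $p\ne2$, by means of the gauge action and the ideal theory of $L^p$ AF algebras. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} obtain simplicity from their theory of reduced groupoid Banach algebras, together with the theorem of Gardella and Lupini \cite{GL} that the full and reduced $L^p$-algebras of an amenable groupoid agree. Gardella and Tinghammar \cite{GT} use the gauge action, its fixed point algebra and desingularization. Under the general hypothesis of Theorem \ref{thm:unique}, and also for uncountable graphs, they prove that the extension of $\rho$ is injective, and that it is isometric if $Q$ is acyclic. The proof below uses none of these tools. It treats all $p$ at once and leaves the graph unchanged.

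The ideas it does use have antecedents. Theorem \ref{thm:norm} is a metric version of the algebraic Reduction Theorem \cite{AMMS}, \cite[Theorem 2.2.11]{AAS}. Compression by a path that does not overlap itself goes back to Cuntz \cite{Cu}; for graphs, see \cite[Chapter 3]{Ra}. The averaging step is the transference argument of Calder\'on \cite{Ca} and Coifman--Weiss \cite{CW}. We apply it to the family of vectors $\rho(\mu^*)\xi$, which on Hilbert space underlies Popescu's Poisson kernel \cite{Po}. Disjoint translates and a truncation also drive \cite[Proposition 8.6]{Ph1} and its extension in \cite{CR}. What is added here is that these ideas can be applied to one scalar matrix attached to $a$, whose finite blocks are recovered exactly inside $L_Q$. This yields \eqref{eq:norm}, which we have not found in the literature.

Section \ref{sec:graphs} fixes conventions and proves the lemma on paths. Section \ref{sec:spatial} collects the elementary facts about spatial representations that we need. Theorem \ref{thm:norm} is proved in Section \ref{sec:norm}, and Theorems \ref{thm:unique} and \ref{thm:simple} are deduced in Sections \ref{sec:unique} and \ref{sec:simple}.

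\begin{nota}
Scalars are complex, ideals are two-sided, and graphs are countable with at least one vertex. We fix $p\in[1,\infty)$ and let $q\in(1,\infty]$ be the conjugate exponent. Measure spaces are $\sigma$-finite, and null sets are ignored. The symbol $\chi_E$ denotes both the characteristic function of $E$ and the operator of multiplication by it. The bounded operators on a Banach space $V$ are denoted by $\cL(V)$.
\end{nota}

\section{Graphs, paths and Leavitt path algebras}\label{sec:graphs}

Let $Q$ have vertex set $Q^0$, edge set $Q^1$, and range and source maps $r,s:Q^1\to Q^0$. A vertex $v$ is \emph{regular} if $s^{-1}(v)$ is finite and nonempty. Otherwise $v$ is \emph{singular}, and is either a \emph{sink} or an \emph{infinite emitter}. A \emph{path} is a vertex, or a finite or infinite sequence of edges $e_1e_2\cdots$ with $r(e_i)=s(e_{i+1})$. We write $\cP$ for the set of finite paths, and $s(\mu)$, $r(\mu)$, $|\mu|$ for the source, range and length of $\mu\in\cP$. We call $\mu$ a \emph{prefix} of $\nu$ if $\nu=\mu\theta$ for a path $\theta$. Two paths are \emph{incomparable} if neither is a prefix of the other.

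A \emph{closed path at $v$} is a finite path of positive length from $v$ to $v$. It is a \emph{cycle} if its edges have distinct sources. An \emph{exit} of a cycle is an edge which is not in the cycle but whose source lies on it.

The algebra $L_Q$ has generators $v\in Q^0$ and $e,e^*$ $(e\in Q^1)$, and relations
\begin{gather*}
vw=\delta_{v,w}v,\qquad s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}r(e),\\
v=\sum_{s(e)=v}ee^*\quad\text{for regular } v.\tag{CK2}
\end{gather*}
Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. For $\mu,\nu\in\cP$ the relations give
\begin{equation}\label{eq:mult}
\mu^*\nu=\begin{cases}\theta&\text{if }\nu=\mu\theta,\\ \theta^*&\text{if }\mu=\nu\theta,\\ 0&\text{if $\mu$ and $\nu$ are incomparable.}\end{cases}
\end{equation}
Hence the elements $\alpha\beta^*$, with $\alpha,\beta\in\cP$ and $r(\alpha)=r(\beta)$, span $L_Q$.

\begin{lem}\label{lem:tail}
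Suppose that every cycle has an exit. Let $F\subset\cP$ be a finite set of paths with a common range $v$, and let $A\subset Q^1$ be finite. Then there is $\gamma\in\cP$ with $s(\gamma)=v$ such that
\begin{itemize}
\item[a)] the paths $\mu\gamma$ $(\mu\in F)$ are pairwise incomparable;
\item[b)] if $v$ is singular, then $\gamma^*e=0$ for all $e\in A$.
\end{itemize}
\end{lem}

\begin{proof}
Condition a) can fail only if there are $\mu,\nu\in F$ and a closed path $\theta$ at $v$ such that $\nu=\mu\theta$ and $\gamma$ is a prefix of $\theta\gamma$.

If $v$ is an infinite emitter, let $\gamma$ be an edge with source $v$ that is not in $A$ and occurs in no path of $F$. If $v$ is not an infinite emitter and there is no closed path at $v$, let $\gamma=v$; this covers sinks. In both cases a) and b) hold.

In the remaining case $v$ is regular and there is a closed path at $v$. A shortest one is a cycle, so it has an exit $f$. Go around the cycle repeatedly and then leave by $f$. This gives a path $\gamma$, of length $n$ greater than that of every path in $F$, in which $f$ occurs as the last edge and nowhere else. For $0<|\theta|<n$, the $n$-th edge of $\theta\gamma$ is the $(n-|\theta|)$-th edge of $\gamma$, which is not $f$. So $\gamma$ is not a prefix of $\theta\gamma$.
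\end{proof}

\section{Spatial representations and the algebra $\cO^p(Q)$}\label{sec:spatial}

We recall the definition of a spatial partial isometry \cite[Definition 6.4]{Ph1}. Let $D,D'$ be measurable subsets of a measure space $(X,m)$, let $S$ be an isomorphism from the $\sigma$-algebra of $D$ to that of $D'$, modulo null sets, and let $h:D'\to\C$ be measurable with $|h|=1$. The formula $\xi\mapsto h\,(dS_*m/dm)^{1/p}\,S_*\xi$ defines an isometry of $L^p(D)$ onto $L^p(D')$. Extend it by zero on $L^p(X\setminus D)$, and extend its inverse by zero on $L^p(X\setminus D')$. The resulting operators $u,u'\in\cL(L^p(X))$ are a \emph{spatial partial isometry} and its \emph{reverse}. Both are contractions, and $u\chi_Eu'=\chi_{S(E\cap D)}$ for every measurable $E$.

A representation $\rho:L_Q\to\cL(L^p(X))$ is \emph{spatial} if each $\rho(v)$ is a spatial idempotent, that is, an operator $\chi_{X_v}$, and each $\rho(e)$ is a spatial partial isometry with reverse $\rho(e^*)$. In that case, by induction on the length of $\mu\in\cP$, the operators $\rho(\mu)$ and $\rho(\mu^*)$ are contractions and $\rho(\mu\mu^*)=\chi_{X_\mu}$ for some measurable set $X_\mu$. Since $\mu=\mu\mu^*\mu$ and $\mu^*=\mu^*\mu\mu^*$, it follows that
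\begin{equation}\label{eq:supp}
\rho(\mu)=\chi_{X_\mu}\rho(\mu),\qquad \|\rho(\mu^*)\xi\|=\|\chi_{X_\mu}\xi\|\qquad(\xi\in L^p(X)).
\end{equation}
By \eqref{eq:mult}, the sets $X_\mu$ and $X_\nu$ are disjoint when $\mu$ and $\nu$ are incomparable.

The supremum $\|a\|=\sup_\rho\|\rho(a)\|$ over all spatial $\rho$ is thus a finite submultiplicative seminorm on $L_Q$, and $\cO^p(Q)$ is its Hausdorff completion. (It is shown in \cite{CR} that this seminorm is always a norm; we do not assume this.) Each spatial $\rho$ extends to a contractive representation $\hat\rho$ of $\cO^p(Q)$. A representation is \emph{nondegenerate} if the ranges of its operators span a dense subspace. Of $L^p$-operator algebras we need to know only that they are Banach algebras and that $\cL(L^p(X))$ is one.

\begin{lem}\label{lem:rowcol}
If $F\subset\cP$ is a finite set of pairwise incomparable paths and $f,g\in\C^F$, then
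\[
\Big\|\sum_{\mu\in F}f(\mu)\mu\Big\|\le\|f\|_p\qquad\text{and}\qquad\Big\|\sum_{\mu\in F}g(\mu)\mu^*\Big\|\le\|g\|_q .
\]
\end{lem}

\begin{proof}
Let $\rho$ be spatial and $\|\xi\|\le1$. The vectors $\rho(\mu)\xi$ have disjoint supports and norm at most $1$, which gives the first inequality. By \eqref{eq:supp}, $\sum_{\mu\in F}\|\rho(\mu^*)\xi\|^p\le1$, so H\"older's inequality gives the second.
\end{proof}

The only concrete representations we need are the following well-known ones; compare \cite{Ch} and \cite[Section 4]{CR}.

\begin{exa}\label{ex:boundary}
A \emph{boundary path} is an infinite path, or a finite path with singular range. Let $\fX$ be the set of boundary paths. For $z\in\fX$, let $\Omega_z\subset\fX$ be the countable set of paths obtained from $z$ by deleting a finite prefix and then attaching a finite prefix. Define operators on $\ell^p(\Omega_z)$ by
\[
\pi_z(s(y))\delta_y=\delta_y,\qquad \pi_z(e)\delta_y=\delta_{ey},\qquad \pi_z(e^*)\delta_{ey}=\delta_y\qquad(y\in\Omega_z,\ r(e)=s(y)),
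\]
with each generator sending all other basis vectors to $0$. The relations of $L_Q$ hold; for (CK2), note that a boundary path with regular source has a first edge. The operators come from partial bijections of $\Omega_z$, so $\pi_z$ is a spatial representation. It is nondegenerate, and $\pi_z(s(z))\ne0$. Starting at any vertex and following edges, either forever or until a singular vertex is met, produces a boundary path. Therefore
\begin{equation}\label{eq:vertex}
\|v\|=1\qquad(v\in Q^0).
\end{equation}
\end{exa}

\begin{lem}\label{lem:exit}
If some cycle has no exit, then there are $z\in\fX$ and $a\in L_Q$ with $\pi_z(a)=0$ and $\|a\|>0$. In particular, if $L_Q$ is simple, then every cycle has an exit.
\end{lem}

\begin{proof}
Let $c$ be a cycle at $v$ without exits, and put $z=ccc\cdots$ and $a=c-v$. The only boundary path with source $v$ is $z$, and $cz=z$. Hence $\pi_z(a)=0$. For $|\omega|=1$, multiplying each $\pi_z(e)$ by $\omega$ and each $\pi_z(e^*)$ by $\bar\omega$ gives another spatial representation. It maps $a$ to $(\omega^{|c|}-1)\pi_z(v)$, which is nonzero for suitable $\omega$. So $\|a\|>0$, and $\ker\pi_z$ is a nonzero proper ideal.
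\end{proof}

\section{A norm formula}\label{sec:norm}

Throughout this section every cycle of $Q$ has an exit. Fix $a\in L_Q$, and let $C$ be the right-hand side of \eqref{eq:norm}. By \eqref{eq:vertex}, $C\le\|a\|$.

Write $a=\sum_{i=1}^lc_i\alpha_i\beta_i^*$, where $c_i\in\C$, $r(\alpha_i)=r(\beta_i)$ and $|\alpha_i|,|\beta_i|\le k$. Let $A$ be the finite set of edges occurring in the $\alpha_i$. For $\mu,\nu\in\cP$, put
\[
t_{\mu\nu}=\sum\{c_i:\ \mu=\alpha_i\theta\text{ and }\nu=\beta_i\theta\text{ for some }\theta\in\cP\},
\]
the sum being taken over the indices $i$ with this property. Each row of the matrix $(t_{\mu\nu})$ has at most $l$ nonzero entries, and $t_{\mu\nu}\ne0$ implies $r(\nu)=r(\mu)$ and $|\nu|\le|\mu|+k$. By \eqref{eq:mult},
\begin{equation}\label{eq:row}
\mu^*a=\sum_\nu t_{\mu\nu}\nu^*+R_\mu ,
\end{equation}
where $R_\mu$ is the sum of the terms $c_i\theta\beta_i^*$ with $\alpha_i=\mu\theta$ and $|\theta|\ge1$. Thus $R_\mu=0$ if $|\mu|\ge k$, and in general $R_\mu$ is a sum of elements of $eL_Q$ with $e\in A$ and $s(e)=r(\mu)$.

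Call $\mu\in\cP$ \emph{good} if $|\mu|\ge k$ or $r(\mu)$ is singular.

\begin{lem}\label{lem:matrix}
Let $M,N\subset\cP$ be finite, with all paths in $M$ good. Then the matrix $(t_{\mu\nu})_{\mu\in M,\nu\in N}$ has norm at most $C$ as an operator $\ell^p(N)\to\ell^p(M)$.
\end{lem}

\begin{proof}
The matrix is block diagonal with respect to ranges, so we may assume that all paths in $M\cup N$ have the same range $v$. Let $F$ consist of $M\cup N$ and all $\nu'$ such that $t_{\mu\nu'}\ne0$ for some $\mu\in M$. Apply Lemma \ref{lem:tail} to $F$ and $A$ to obtain $\gamma$. For $\mu\in M$ we have $\gamma^*R_\mu=0$: if $v$ is regular then $R_\mu=0$, and otherwise b) applies. Hence, by \eqref{eq:row} and a),
\[
(\mu\gamma)^*a\,(\nu\gamma)=\sum_{\nu'}t_{\mu\nu'}(\nu'\gamma)^*(\nu\gamma)=t_{\mu\nu}\,r(\gamma)\qquad(\mu\in M,\ \nu\in N).
\]
Let $g\in\ell^q(M)$ and $f\in\ell^p(N)$ have norm at most $1$, and put
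\[
x=\sum_{\mu\in M}g(\mu)(\mu\gamma)^*,\qquad y=\sum_{\nu\in N}f(\nu)\,\nu\gamma .
\]
Then $\|x\|,\|y\|\le1$ by Lemma \ref{lem:rowcol}, and $xay=\big(\sum_{\mu,\nu}g(\mu)t_{\mu\nu}f(\nu)\big)r(\gamma)$. By the definition of $C$, the scalar in parentheses has modulus at most $C$. Take the supremum over $f$ and $g$.
\end{proof}

Now let $M$ be any set of good paths, and let $N\subset\cP$ contain every $\nu$ such that $t_{\mu\nu}\ne0$ for some $\mu\in M$. If $f_\nu\in L^p(X)$ and $\sum_{\nu\in N}\|f_\nu\|^p<\infty$, then
\begin{equation}\label{eq:integrated}
\sum_{\mu\in M}\Big\|\sum_\nu t_{\mu\nu}f_\nu\Big\|^p\le C^p\sum_{\nu\in N}\|f_\nu\|^p .
\end{equation}
Indeed, it suffices to treat finite $M$. Then only finitely many $\nu$ occur on the left, and we apply Lemma \ref{lem:matrix} at each point of $X$ and integrate.

\begin{proof}[Proof of Theorem \ref{thm:norm}]
Let $\rho:L_Q\to\cL(L^p(X))$ be spatial. We must show that $\|\rho(a)\|\le C$. Put $Z=X\setminus\bigcup_{e\in Q^1}X_e$. For $\zeta\in L^p(X)$, write $\zeta_\mu=\rho(\mu^*)\zeta$ and
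\[
b_n(\zeta)=\sum_{|\mu|=n}\|\zeta_\mu\|^p,\qquad d(\zeta)=\sum_{\mu\in\cP}\|\chi_Z\zeta_\mu\|^p .
\]
The sets $Z$ and $X_e$ $(e\in Q^1)$ partition $X$. By \eqref{eq:supp}, $\|\chi_{X_e}\zeta_\mu\|$ equals $\|\zeta_{\mu e}\|$ if $s(e)=r(\mu)$, and is $0$ otherwise. Hence
\[
b_n(\zeta)=b_{n+1}(\zeta)+\sum_{|\mu|=n}\|\chi_Z\zeta_\mu\|^p .
\]
So $b_n(\zeta)$ decreases to a limit $b(\zeta)$, and
\begin{equation}\label{eq:wold}
b(\zeta)+d(\zeta)=b_0(\zeta)=\sum_{v\in Q^0}\|\chi_{X_v}\zeta\|^p\le\|\zeta\|^p .
\end{equation}
Fix $\xi\in L^p(X)$ and put $\eta=\rho(a)\xi$. Since $\eta$ vanishes outside $\bigcup_vX_v$, equality holds in \eqref{eq:wold} for $\zeta=\eta$. It therefore suffices to prove that
\[
b(\eta)\le C^p\,b(\xi)\qquad\text{and}\qquad d(\eta)\le C^p\,d(\xi).
\]

If $|\mu|\ge k$, then $\eta_\mu=\sum_\nu t_{\mu\nu}\xi_\nu$ by \eqref{eq:row}. Apply \eqref{eq:integrated} with $M=\{\mu:k\le|\mu|\le n\}$, $N=\{\nu:|\nu|\le n+k\}$ and $f_\nu=\xi_\nu$. This gives
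\[
\sum_{j=k}^nb_j(\eta)\le C^p\sum_{j=0}^{n+k}b_j(\xi).
\]
Dividing by $n$ and letting $n\to\infty$, we get $b(\eta)\le C^pb(\xi)$.

Next, $\chi_Z\rho(e)=0$ for every edge $e$. Thus $\chi_Z\rho(R_\mu)=0$, and $\chi_Z\eta_\mu=\sum_\nu t_{\mu\nu}\chi_Z\xi_\nu$ for every $\mu\in\cP$. By (CK2), also $\chi_Z\rho(v)=0$ for regular $v$, so only paths with singular range contribute to $d(\eta)$. Apply \eqref{eq:integrated} with $M$ the set of these paths, $N=\cP$ and $f_\nu=\chi_Z\xi_\nu$. This gives $d(\eta)\le C^pd(\xi)$, and \eqref{eq:norm} is proved.

Finally, suppose that $C=0$. By Lemma \ref{lem:matrix} and \eqref{eq:row}, $\mu^*a=R_\mu$ for every good $\mu$; in particular $\mu^*a=0$ if $|\mu|\ge k$. Moreover, for every $\mu\in\cP$ there is a finite set $E\subset s^{-1}(r(\mu))$ with
\[
\mu^*a=\sum_{e\in E}ee^*\mu^*a=\sum_{e\in E}e\,(\mu e)^*a .
\]
If $r(\mu)$ is regular, this is (CK2). Otherwise $\mu^*a=R_\mu$, and we take $E=A\cap s^{-1}(r(\mu))$. By descending induction on $|\mu|$, we get $\mu^*a=0$ for all $\mu$. So $va=0$ for every vertex $v$, and $a=0$.
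\end{proof}

\section{A uniqueness theorem}\label{sec:unique}

\begin{prop}\label{prop:isometric}
Suppose that every cycle of $Q$ has an exit. Let $\phi:\cO^p(Q)\to B$ be a bounded homomorphism to a Banach algebra, with $\phi(v)\ne0$ for all $v\in Q^0$. Then $\|a\|\le\|\phi\|^2\|\phi(a)\|$ for all $a\in\cO^p(Q)$. In particular, if $\phi$ is contractive, then it is isometric.
\end{prop}

\begin{proof}
By density we may assume that $a\in L_Q$. Let $xay=\lambda w$ as in \eqref{eq:norm}. The nonzero idempotent $\phi(w)$ has norm at least $1$, so
\[
|\lambda|\le\|\lambda\phi(w)\|=\|\phi(x)\phi(a)\phi(y)\|\le\|\phi\|^2\|\phi(a)\| .
\]
Now apply Theorem \ref{thm:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
If $L_Q$ is simple and $\rho\ne0$, then every cycle has an exit by Lemma \ref{lem:exit}, and $\rho$ is injective, so it kills no vertex. Under either hypothesis, then, Proposition \ref{prop:isometric} shows that $\hat\rho$ is isometric. Its range is therefore closed, and equals $\overline{\rho(L_Q)}$.
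\end{proof}

\section{A simplicity theorem}\label{sec:simple}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Assume i). Then ii) is immediate. If $\phi$ is as in vi), it is nonzero on $L_Q$ by density, hence injective on $L_Q$, and so kills no vertex. By Lemma \ref{lem:exit} and Proposition \ref{prop:isometric}, $\phi$ is isometric. Thus i)$\Rightarrow$vi). Applying vi) to the quotient map by a proper closed ideal gives v), and the implications v)$\Rightarrow$iv)$\Rightarrow$iii) are clear.

Applying ii) to $\pi_z$, or iii) to $\hat\pi_z$, we see that each of these conditions implies
\begin{equation}\label{eq:star}
\pi_z(a)\ne0\quad\text{whenever }z\in\fX,\ a\in L_Q\text{ and }\|a\|>0 .
\end{equation}
It remains to deduce i) from \eqref{eq:star}. By Lemma \ref{lem:exit}, every cycle has an exit. Let $I$ be a nonzero ideal of $L_Q$. Theorem \ref{thm:norm}, applied to a nonzero element of $I$, shows that $I$ contains a vertex $w$. Suppose that some vertex is not in $I$. A regular vertex $v\notin I$ emits an edge $e$ with $r(e)\notin I$, because $v=\sum_{s(e)=v}e\,r(e)\,e^*$. Following such edges, we obtain a boundary path $z$ none of whose vertices is in $I$. If some path in $\Omega_z$ had source $w$, there would be a finite path $\mu$ from $w$ to a vertex of $z$, and that vertex would be $\mu^*w\mu\in I$. Hence no path in $\Omega_z$ has source $w$, and $\pi_z(w)=0$. This contradicts \eqref{eq:vertex} and \eqref{eq:star}. So $I$ contains every vertex, and $I=L_Q$.
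\end{proof}

\begin{rem}
In \cite[Theorem 10.1]{CR}, conditions ii) and iii) are also considered for nondegenerate representations on $\ell^p(\N)$ only. These weaker conditions still imply \eqref{eq:star}, since the direct sum of countably many copies of $\pi_z$ is a nondegenerate spatial representation on $\ell^p(\Omega_z\times\N)\cong\ell^p(\N)$. So they too are equivalent to i).
\end{rem}

\begin{rem}
Let $Q$ have one vertex and $d\ge2$ loops, so that $\cO^p(Q)$ is Phillips' algebra $\cO^p_d$, and let $a\in\cO^p_d$ have norm $1$. Choose $a'\in L_Q$ with $\|a-a'\|<1/8$. Theorem \ref{thm:norm} gives contractions $x,y$ with $xa'y=\lambda1$ and $|\lambda|>3/4$. Then $xay$ has an inverse of norm less than $2$, so $x'ay=1$ for some $x'$ with $\|x'\|\|y\|<2$. By \cite[Proposition 2.2]{DH}, a unital Banach algebra other than $\C$ with such a uniform bound has purely infinite ultrapowers along all nonprincipal ultrafilters on $\N$. Whether this holds for $\cO^p_2$ was left undecided in the introduction of \cite{DH}.
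\end{rem}

\end{document}
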